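\documentclass{amsart}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amssymb,amsthm,bbm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\cK}{\mathscr{K}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Db}{\mathrm{D}_b}
\newcommand{\Kb}{\mathrm{K}_b}
\newcommand{\eqp}{\mathscr{K}_{\mathrm{eq}}}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
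\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\stperm}{stperm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem*{question*}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{recollection}[theorem]{Recollection}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The stable permutation category]{The stable permutation category: periods, idempotents and invertible objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
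We settle two problems about the stable permutation category of a finite group $G$ in characteristic $p$. First, we prove the conjecture, recorded by Balmer and Gallauer, that the periodic locus of the derived category of permutation modules is the complement of the closed points of its spectrum. We compute the period at every point in terms of a Weyl group, and extend the conjecture's conclusion to profinite groups and Artin motives. Second, we show that the idempotent completion in the definition of the stable permutation category is necessary if and only if $p^2$ divides $|G|$. We also prove that the Picard group of this category is not finitely generated when $G$ is a $p$-group of rank at least three.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $k$ is a field of characteristic $p>0$, and groups are finite unless stated otherwise. The stable module category of a group $G$ has two familiar descriptions. It is the Verdier quotient
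\[ \stmod(kG)=\Db(kG)/\mathrm{D}_{\mathrm{perf}}(kG), \]
and it is the part of $\Db(kG)$ on which suspension is locally periodic. In both descriptions one deletes the closed point of the Balmer spectrum.

Balmer and Gallauer \cite{BG26} introduced an analogue for the bounded homotopy category $\cK(G)$ of $p$-permutation modules. By \cite{BG25}, the spectrum of $\cK(G)$ consists of primes $\cP(H,\fp)$, where $H\le G$ is a $p$-subgroup and $\fp$ is a homogeneous prime in the cohomology of the Weyl group $W_G(H)=N_G(H)/H$. It has one closed point for each conjugacy class of $p$-subgroups. The complexes supported on the closed points are called \emph{equivariantly perfect}. They form an ideal $\eqp(G)$, and the \emph{stable permutation category} is the idempotent completion
\[ \stperm(G)=\big(\cK(G)/\eqp(G)\big)^\natural . \]

\subsection*{Two problems} It was left open in \cite{BG26} whether the two descriptions of $\stmod(kG)$ carry over. The first problem concerns the \emph{periodic locus} in the sense of Gallauer \cite{Gal25}: the set of primes $\cP$ such that $\one[d]\cong\one$ in $\cK(G)/\cP$ for some $d\ne0$.

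\begin{conjecture*}[see {\cite[\S\S1, 3]{BG26}}]
For every finite group $G$, the periodic locus of $\cK(G)$ is the complement of the closed points.
\end{conjecture*}

Gallauer proved this for a class of groups that includes all $p$-groups \cite[Theorem 8.5]{Gal25}. The second problem arises because the quotient defining $\stmod(kG)$ is already idempotent complete.

\begin{question*}[{\cite[\S2]{BG26}}]
Is the Verdier quotient $\cK(G)/\eqp(G)$ idempotent complete?
\end{question*}

\subsection*{Main results} We prove the conjecture in a quantitative form. The \emph{local period} $\per(\cP)\ge0$ is the generator of the group of integers $d$ with $\one[d]\cong\one$ in $\cK(G)/\cP$.

\begin{mainthm}[Theorem \ref{thm:period}, Corollary \ref{cor:profinite}]\label{thm:A}
For every finite group $G$ and every prime $\cP(H,\fp)$ of $\cK(G)$,
\[ \per\cP(H,\fp)=\gcd\{d\ge 0\mid \HH^d(W_G(H);k)\not\subseteq\fp\}. \]
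In particular, the periodic locus is the complement of the closed points. The last statement also holds for profinite groups, and hence for geometric Artin motives with coefficients in $k$ over any field.
\end{mainthm}

The greatest common divisor can be evaluated. By Quillen's stratification, a non-maximal homogeneous prime $\fp$ of $\HH^\bullet(W;k)$ is represented by an elementary abelian $p$-subgroup $A\le W$ and a generic vector $v\in A\otimes K$, for an extension field $K$ of $k$.

\begin{mainthm}[Theorem \ref{thm:formula}]\label{thm:B}
Let $W=W_G(H)$ and let $\fp$ be represented by $(A,v)$. Then $\per\cP(H,\fp)=mn$, where
\begin{enumerate}
\item $m$ is the number of elements of $N_W(A)/C_W(A)$ that have $v$ as an eigenvector;
\item $n$ is the least positive degree of a class in $\HH^\bullet(C_W(A);\Fp)$ whose restriction to $A$ is not nilpotent.
\end{enumerate}
\end{mainthm}

When $H=1$, $p$ is odd and the Sylow $p$-subgroups are cyclic, this is Swan's formula for the $p$-period \cite{Swa60}. The question on idempotents has the following complete answer.

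\begin{mainthm}[Theorem \ref{thm:idempotent}]\label{thm:C}
The category $\cK(G)/\eqp(G)$ is idempotent complete if and only if $p^2$ does not divide $|G|$.
\end{mainthm}

Finally, $\stperm(G)$ lies between two categories with finitely generated Picard groups: $\cK(G)$, by Miller \cite{Mil25a}, and $\stmod(kG)$, by Puig \cite{Pui90}. It does not inherit this property.

\begin{mainthm}[Theorem \ref{thm:picard}]\label{thm:D}
Let $G$ be a $p$-group of rank at least $3$, or let $G=C_p\times C_p$ with $p$ odd. Then $\Pic(\stperm(G))$ has an infinite $p$-primary torsion subgroup, so it is not finitely generated.
\end{mainthm}

\subsection*{Why twists?} The unit of $\cK(G)$ has no self-maps of nonzero degree, so local periodicity cannot come from its graded endomorphism ring. One uses instead ratios of two maps from shifts of the unit to a common target. This method of \emph{twisted cohomology} was introduced for permutation modules in \cite{BG25} and developed for $p$-groups by Miller \cite{Mil25b}. G\'omez and Miller \cite[Theorem 6.1]{GM26} showed that, for any finite group, twisting by spheres of multiples of the regular representation captures the cohomology of all Weyl groups. Their theorem is the main input for Theorem \ref{thm:A}, and the deduction from it is short. We give a direct cellular proof of the version we need.

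Twisted sections also enter Theorem \ref{thm:C}. They show that certain supports miss the closed points of all nontrivial cyclic subgroups, after which Burnside's counting lemma gives an obstruction. Theorem \ref{thm:D} uses the gluing theory of Balmer and Favi \cite{BF07} and an endomorphism ring studied by Carlson \cite{Car23}.

\subsection*{Organization} Sections \ref{sec:tt} and \ref{sec:perm} state the known results that we use. Section \ref{sec:periods} proves Theorems \ref{thm:A} and \ref{thm:B}. Sections \ref{sec:idem} and \ref{sec:pic} prove Theorems \ref{thm:C} and \ref{thm:D}. The last three sections are independent of one another.

\section{Tensor-triangular geometry}\label{sec:tt}

\begin{recollection}\label{rec:tt}
Let $\cK$ be an essentially small, rigid, idempotent complete tt-category with Noetherian spectrum. Its thick $\otimes$-ideals are determined by their supports \cite{Bal05}. For $Z\subseteq\Spc(\cK)$ closed, $\cK_Z$ denotes the ideal of objects supported in $Z$. For the open complement $U$ we put $\cK|_U=(\cK/\cK_Z)^\natural$. This category has spectrum $U$, and we write $\End_U$ for the endomorphism ring of its unit.
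\begin{enumerate}
\item If $\supp(a)\subseteq Z_1\cup Z_2$ with $Z_1,Z_2$ closed and disjoint, then $a\cong a_1\oplus a_2$ with $\supp(a_i)\subseteq Z_i$ \cite{Bal07}.
\item If $Z$ is closed in $\Spc(\cK)$ and contained in an open $U$, then restriction $\cK_Z\to(\cK|_U)_Z$ is an equivalence \cite{BF07}.
\item For an open cover $\Spc(\cK)=U\cup V$ there are exact sequences \cite{BF07}
\begin{gather*}
\End_U\oplus\End_V\to\End_{U\cap V}\to\Hom_\cK(\one,\one[1]),\\
\End_U^\times\times\End_V^\times\to\End_{U\cap V}^\times\to\Pic(\cK).
\end{gather*}
\item An endomorphism $f$ of $\one$ that vanishes on each member of an open cover $U_1,\dots,U_r$ is nilpotent. Indeed, $f$ factors through objects $c_i$ supported outside $U_i$, so $f^r$ factors through $c_1\otimes\dots\otimes c_r=0$.
\end{enumerate}
\end{recollection}

\begin{recollection}\label{rec:Db}
Let $W$ be a group. By \cite{BCR97,Bal10}, the primes of $\Db(kW)$ correspond to the homogeneous primes $\fp$ of $\HH^\bullet(W;k)$. The prime $\cQ(\fp)$ attached to $\fp$ is generated by the objects $\cone(\zeta)$ with $\zeta\notin\fp$ homogeneous. The perfect complexes are the objects supported at the closed point $\HH^{>0}(W;k)$, and $\Spc(\stmod(kW))=\Proj\HH^\bullet(W;k)$.

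Killing the cones of a multiplicative set of homogeneous classes inverts that set in the graded endomorphism ring of the unit \cite[Theorem 3.6]{Bal10}. Thus the unit of $\Db(kW)/\cQ(\fp)$ has graded endomorphism ring the homogeneous localization $\HH^\bullet(W;k)_\fp$.
\end{recollection}

\begin{definition}
For a prime $\cP$ of a tt-category $\cK$, let $\per(\cP)\geq0$ generate the group $\{d\in\mathbb Z\mid \one[d]\cong\one\text{ in }\cK/\cP\}$. For a homogeneous prime $\fp$ of $\HH^\bullet(W;k)$, put
\[ \per(\fp)=\gcd\{d\ge0\mid\HH^d(W;k)\not\subseteq\fp\}. \]
\end{definition}

The homogeneous units of $\HH^\bullet(W;k)_\fp$ are ratios of classes outside $\fp$, so $\per(\cQ(\fp))=\per(\fp)$. This number is zero exactly when $\fp$ is maximal.

\begin{recollection}\label{rec:quillen}
We use Quillen's stratification \cite{Qui71} in the following form. Let $K\supseteq k$ be algebraically closed and let $A$ be an elementary abelian $p$-group. Modulo nilpotents, $\HH^\bullet(A;K)$ is the ring of polynomial functions on $A\otimes_{\Fp}K$. Linear forms have cohomological degree $\delta$, where $\delta=1$ if $p=2$ and $\delta=2$ otherwise. Call $v\in A\otimes K$ \emph{generic} if no nonzero $\Fp$-linear form on $A$ vanishes at $v$.

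If $A\le W$, restriction followed by evaluation at $v$ is a $K$-algebra map $\HH^\bullet(W;K)\to K$, written $\zeta\mapsto\zeta(A,v)$. Every $K$-algebra map $\HH^\bullet(W;K)\to K$ comes from a pair $(A,v)$ with $v$ generic, and this pair is unique up to conjugation in $W$. We say that $(A,v)$ \emph{represents} $\fp$ if a homogeneous $\zeta\in\HH^\bullet(W;k)$ lies in $\fp$ exactly when $\zeta(A,v)=0$. Every homogeneous prime is represented once $K$ is large enough.

The irreducible components of $\Proj\HH^\bullet(W;k)$ correspond to the conjugacy classes of maximal elementary abelian $p$-subgroups $E$. The component of $E$ has dimension $\operatorname{rk}(E)-1$. It contains the point defined by a subgroup $C$ of order $p$ if and only if a conjugate of $C$ lies in $E$.
\end{recollection}

\section{Permutation modules}\label{sec:perm}

\begin{recollection}\label{rec:brauer}
A \emph{$p$-permutation module} is a direct summand of a module $kB$ with $B$ a finite $G$-set. For a $p$-group, all of these are permutation modules. Complexes are graded homologically, so a morphism $\one[j]\to Y$ in $\cK(G)$ is represented by a $G$-invariant cycle in $Y_j$. The canonical functor $\Upsilon\colon\cK(G)\to\Db(kG)$ is a Verdier quotient \cite[Theorem 5.13]{BG23a}.

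For a $p$-subgroup $H$, the Brauer quotient defines a tt-functor
\[ \Psi^H\colon\cK(G)\to\cK(W_G(H)),\qquad \Psi^H(kB)=k(B^H). \]
On an invariant element of $kB$, it acts by discarding the terms outside $B^H$. We put $\check\Psi^H=\Upsilon\circ\Psi^H$.
\end{recollection}

\begin{recollection}\label{rec:spectrum}
By \cite{BG25}, the space $\Spc(\cK(G))$ is Noetherian and its points are
\[ \cP(H,\fp)=(\check\Psi^H)^{-1}(\cQ(\fp)), \]
where $H$ is a $p$-subgroup and $\fp$ is a homogeneous prime of $\HH^\bullet(W_G(H);k)$. The pair $(H,\fp)$ is unique up to conjugation. The closed points are the primes $\cM(H)=\ker\check\Psi^H$, which correspond to maximal $\fp$. For $N\trianglelefteq G$, the map on spectra induced by inflation sends $\cP(H,\fp)$ to a prime of the form $\cP(HN/N,\fp')$, and sends $\cM(H)$ to $\cM(HN/N)$.
\end{recollection}

\begin{recollection}\label{rec:stperm}
A complex $Y$ belongs to $\eqp(G)$ if every $\check\Psi^H(Y)$ is perfect. Let $X$ be the complement of the closed points in $\Spc(\cK(G))$, and let $X_1\subseteq X$ be the open set of non-closed points $\cP(1,\fp)$. Then \cite{BG26}
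\[ \stperm(G)=\cK(G)|_X\qquad\text{and}\qquad\stmod(kG)\simeq\cK(G)|_{X_1}, \]
the equivalence being induced by $\Upsilon$. Note that $\supp(Y)\cap X\subseteq X_1$ if and only if $\check\Psi^H(Y)$ is perfect for all $H\ne1$.
\end{recollection}

We write $\chi(Y)=\sum_i(-1)^i\dim_kY_i$.

\begin{lemma}\label{lem:congruences}
Let $S$ be a Sylow $p$-subgroup of $G$ and let $Y\in\cK(G)$.
\begin{enumerate}
\item If $Y$ is isomorphic in $\stmod(kG)$ to a module $M$, then $\chi(Y)\equiv\dim M$ modulo $|S|$.
\item The sum $\sum_{s\in S}\chi(\Psi^{\langle s\rangle}Y)$ is divisible by $|S|$.
\item We have $\chi(Y)\equiv\chi(\Psi^SY)$ modulo $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $\chi$ is additive on $\Db(kG)$ and divisible by $|S|$ on perfect complexes, which gives (a). Write the restriction of $Y_i$ to $S$ as $kB_i$. Then $\chi(\Psi^HY)=\sum_i(-1)^i|B_i^H|$ for $H\le S$. Parts (b) and (c) follow from $\sum_{s\in S}|B_i^s|=|S|\cdot|B_i/S|$ and $|B_i|\equiv|B_i^S|\pmod p$.
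\end{proof}

\section{Local periods}\label{sec:periods}

\subsection{The periodic locus} The next proposition is a form of \cite[Theorem 6.1]{GM26}; for $p$-groups see \cite[Proposition 6.1]{Mil25b}. The choice of sphere and the use of the transfer come from those papers.

\begin{proposition}\label{prop:lift}
Let $H\le G$ be a $p$-subgroup, $W=W_G(H)$, and $\zeta\in\HH^d(W;k)$. There are an object $x\in\cK(G)$, an integer $j$ and morphisms
\[ s\colon\one[j+d]\to x,\qquad t\colon\one[j]\to x \]
such that $\check\Psi^H(s)$ is an isomorphism and $\check\Psi^H(t)=\check\Psi^H(s)\circ\zeta[j]$.
\end{proposition}
\begin{proof}
Let $V=(\mathbb CG)^{\oplus(d+2)}$. Give the sphere $S^V$ a finite $G$-CW structure \cite{Ill78}, and let $x$ be its reduced cellular chain complex over $k$. Then $Y=\Psi^H(x)$ is the reduced chain complex of $S^{V^H}$, which we also regard as a subcomplex of $x$ stable under $N_G(H)$.

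Put $h=(d+2)[G:H]$. The sphere $S^{V^H}$ has dimension $2h$, whereas $S^{V^L}$ has dimension at most $h$ for every $L>H$. Hence every cell of $S^{V^H}$ of dimension greater than $h$ has stabilizer exactly $H$ in $G$. In particular, $Y_i$ is a free $kW$-module for $i>h$.

We claim that for $i\ge h+2$, every morphism $\varphi\colon k[i]\to Y$ in $\Db(kW)$ is of the form $\check\Psi^H(\hat\varphi)$ with $\hat\varphi\colon\one[i]\to x$. Consider the brutal truncations
\[ 0\to Y_{\le h}\to Y\to Y_{>h}\to0 . \]
The complex $Y_{>h}$ consists of injective modules. So the composite $k[i]\to Y_{>h}$ is represented by a $W$-invariant cycle $y\in Y_i$. As $i-1>h$, this is also a cycle of $Y$. There are no nonzero morphisms $k[i]\to Y_{\le h}$ in $\Db(kW)$, so $y$ represents $\varphi$.

Now view $y$ as an $N_G(H)$-invariant cycle of $x$, and set
\[ \hat y=\sum_{g\in G/N_G(H)}gy . \]
This is a $G$-invariant cycle. The cells occurring in $gy$ have stabilizer $gHg^{-1}$, so they are fixed by $H$ only when $g\in N_G(H)$. Therefore $\Psi^H(\hat y)=y$, which proves the claim.

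The group $W$ acts complex linearly on $V^H$, so it preserves the orientation. The fundamental class is thus an isomorphism $o\colon k[2h]\to Y$ in $\Db(kW)$. Put $j=2h-d$, so that $j\ge h+2$. Apply the claim to $o$ and to $o\circ\zeta[j]$ to obtain $s$ and $t$.
\end{proof}

\begin{theorem}\label{thm:period}
For every prime $\cP(H,\fp)$ of $\cK(G)$ we have $\per\cP(H,\fp)=\per(\fp)$. Consequently the periodic locus of $\cK(G)$ is $X$, and $\stperm(G)$ is the localization of $\cK(G)$ on its periodic locus.
\end{theorem}
\begin{proof}
Write $\cP=\cP(H,\fp)$ and $W=W_G(H)$. The functor $\check\Psi^H$ induces a tt-functor $\cK(G)/\cP\to\Db(kW)/\cQ(\fp)$. Hence $\per(\fp)$ divides $\per(\cP)$.

Conversely, let $\zeta\in\HH^d(W;k)$ lie outside $\fp$, and take $s$ and $t$ from Proposition \ref{prop:lift}. Then $\check\Psi^H(\cone s)=0$, and $\check\Psi^H(\cone t)$ is a shift of $\cone(\zeta)\in\cQ(\fp)$. Both cones therefore belong to $\cP$, and
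\[ \one[j+d]\cong x\cong\one[j]\quad\text{in }\cK(G)/\cP . \]
So $\per(\cP)$ divides $d$, and hence divides $\per(\fp)$. Finally, $\per(\fp)=0$ exactly when $\fp$ is maximal, that is, when $\cP$ is closed.
\end{proof}

\subsection{Profinite groups} For profinite $G$, let $\cK(G)$ be the union along inflation of the categories $\cK(G/N)$, with $N$ open and normal. When $G$ is the absolute Galois group of a field $F$, this is the category of geometric Artin motives over $F$ with coefficients in $k$; see \cite{BG23b}.

\begin{corollary}\label{cor:profinite}
For a profinite group $G$, the periodic locus of $\cK(G)$ is the complement of the closed points.
\end{corollary}
\begin{proof}
A prime $\cP$ is the same thing as a compatible family of primes $\cP_N=\cP\cap\cK(G/N)$. An isomorphism $\one[d]\cong\one$ in $\cK(G)/\cP$ is given by a fraction, which lies in some $\cK(G/N)$. So $\cP$ is periodic if and only if some $\cP_N$ is periodic. By Theorem \ref{thm:period}, this happens if and only if some $\cP_N$ is not closed.

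The closed points are the minimal primes. If all $\cP_N$ are minimal, then so is $\cP$. Conversely, suppose that $\cP$ is minimal, and write $\cP_N=\cP(H_N,\fp_N)$. By Recollection \ref{rec:spectrum}, the primes $\cM(H_N)\subseteq\cP_N$ form a compatible family. They define a prime contained in $\cP$, which must equal $\cP$. Hence all $\cP_N$ are closed.
\end{proof}

\subsection{A formula for the period} We first record a known property of restriction to a central subgroup; compare \cite{BH93}. We keep the notation of Recollection \ref{rec:quillen}.

\begin{lemma}\label{lem:central}
Let $A\ne1$ be a central elementary abelian $p$-subgroup of a group $C$. Let $I$ be the image of $\HH^\bullet(C;\Fp)$ in $\HH^\bullet(A;\Fp)/\mathrm{nil}=\Fp[z_1,\dots,z_r]$. There is a power $q$ of $p$ such that $I\subseteq\Fp[z_1^q,\dots,z_r^q]$ and $I$ contains $z^q$ for some nonzero linear form $z$.
\end{lemma}
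\begin{proof}
Multiplication $C\times A\to C$ is a homomorphism. It follows that for $f\in I$, the coefficient $\partial^{(a)}f$ of $w^a$ in $f(z+w)$ belongs to $I$, for every multi-index $a$. The ring $\HH^\bullet(A;\Fp)$ is finite over $\HH^\bullet(C;\Fp)$, so $I$ is nonzero in some positive degree. Let $q$ be the least such polynomial degree.

Suppose that a monomial $z^b$ occurs in a homogeneous $f\in I$, and that $b_i>0$ has $p$-part $p^\nu$. Let $a$ be obtained from $b$ by subtracting $p^\nu$ from $b_i$. Since $\binom{b_i}{p^\nu}\not\equiv0\pmod p$, the monomial $z_i^{p^\nu}$ occurs in $\partial^{(a)}f$. Hence $p^\nu\ge q$.

Applied to a nonzero $f$ of degree $q$, this shows that $q$ is a power of $p$ and that $f=\sum c_iz_i^q=(\sum c_iz_i)^q$. Applied to an arbitrary $f$, it then shows that all exponents are divisible by $q$.
\end{proof}

\begin{theorem}\label{thm:formula}
Let $\fp$ be a non-maximal homogeneous prime of $\HH^\bullet(W;k)$, represented by $(A,v)$ with $v$ generic. Put $C=C_W(A)$ and
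\[ \Gamma=\{\gamma\in N_W(A)/C\mid\gamma v\in Kv\},\qquad m=|\Gamma|. \]
Let $n$ be the least positive degree of a class in $\HH^\bullet(C;\Fp)$ with non-nilpotent restriction to $A$. Then $\per(\fp)=mn$.
\end{theorem}
\begin{proof}
Since $\HH^d(W;K)=\HH^d(W;k)\otimes_kK$, the number $\per(\fp)$ is the greatest common divisor of the degrees of the classes $\zeta\in\HH^\bullet(W;K)$ with $\zeta(A,v)\ne0$.

Write $\gamma v=\lambda(\gamma)v$ for $\gamma\in\Gamma$. If $\gamma v=v$, then $v\in\ker(\gamma-1)\otimes K$, and so $\gamma=1$ by genericity. Thus $\lambda$ identifies $\Gamma$ with a cyclic subgroup of $K^\times$, and $p\nmid m$. By Lemma \ref{lem:central} we have $n=\delta q$ with $q$ a power of $p$. Moreover:
\begin{itemize}
\item a homogeneous class of $\HH^\bullet(C;K)$ that is nonzero at $(A,v)$ has degree divisible by $n$;
\item there is a class $y_0\in\HH^n(C;K)$ with $y_0(A,v)\ne0$, because $v$ is generic.
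\end{itemize}

Let $\zeta\in\HH^d(W;K)$ be nonzero at $(A,v)$. Restricting to $C$ shows that $q$ divides $d/\delta$. For $\gamma\in\Gamma$ we have
\[ \zeta(A,v)=\zeta(A,\gamma v)=\lambda(\gamma)^{d/\delta}\zeta(A,v), \]
so $m$ divides $d/\delta$. Hence $mn$ divides $d$.

Conversely, let $d$ be a multiple of $mn$ and let $y\in\HH^d(C;K)$. Transfers to $A$ from its proper subgroups vanish. The double coset formula therefore gives
\begin{equation}\label{eq:transfer}
(\tr_C^Wy)(A,v)=\sum_{gC\,:\,A^g\le C}y(A^g,v^g),
\end{equation}
where $(A^g,v^g)$ is the pair obtained by conjugating with $g^{-1}$.

Apply Recollection \ref{rec:quillen} to $C$. The pairs $(A^g,v^g)$ and $(A,v)$ define the same point of $\Proj\HH^\bullet(C;K)$ if and only if the first is $C$-conjugate to $(A,\lambda v)$ for some $\lambda\in K^\times$. As $C$ centralizes $A$, this means that $gC\in\Gamma$. Each of these $m$ cosets contributes $y(A,v)$ to \eqref{eq:transfer}, because $m$ divides $d/\delta$.

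Choose a homogeneous $\theta\in\HH^\bullet(C;K)$ that is nonzero at $(A,v)$ and vanishes at the finitely many other points occurring in \eqref{eq:transfer}. Its degree $e$ is divisible by $n$. For $d\ge e$, take $y=\theta\,y_0^{(d-e)/n}$. Then \eqref{eq:transfer} equals $m\cdot y(A,v)\ne0$. So every sufficiently large multiple of $mn$ occurs as a degree, and $\per(\fp)=mn$.
\end{proof}

\begin{example}
Let $G=\mathrm{SL}_2(\mathbb F_3)$, with $k$ algebraically closed of characteristic $2$. For $H=1$ there is one non-closed point, and $(m,n)=(1,4)$. For $H=Z(G)$ the Weyl group is $A_4$. The period is $3$ at the two points given by the eigenlines of an element of order $3$ acting on $V_4\otimes k$, and it is $1$ at all other non-closed points of this stratum. For $H\cong C_4$ the Weyl group is $C_2$, and the non-closed point has period $1$.
\end{example}

\section{Idempotent completion}\label{sec:idem}

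Excision produces objects of $\stperm(G)$ from modules. If such an object comes from a complex, we can control the support of that complex.

\begin{proposition}\label{prop:realize}
Suppose that $\cK(G)/\eqp(G)$ is idempotent complete. Let $T\in\cK(G)$ be such that $\check\Psi^H(T)$ is perfect for all $H\ne1$. Let $M\in\stmod(kG)$ have support contained in $\supp(T)\cap X_1$. Then there is $Y\in\cK(G)$ such that
\begin{enumerate}
\item $Y\cong M$ in $\stmod(kG)$;
\item $\check\Psi^H(Y)=0$ for every $H$ with $\check\Psi^H(T)=0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The set $Z=\supp(T)\cap X$ is closed in $X$ and contained in $X_1$. By Recollection \ref{rec:tt}(b), $M$ is the restriction of an object of $\stperm(G)$ supported in $Z$. By hypothesis, this object is the image of some $Y'\in\cK(G)$.

Let $Z'$ be the finite set of closed points outside $\supp(T)$. Then $\supp(Y')\subseteq\supp(T)\cup Z'$. By Recollection \ref{rec:tt}(a), we have $Y'\cong Y\oplus Y''$ with $\supp(Y)\subseteq\supp(T)$ and $\supp(Y'')\subseteq Z'$. The complex $Y''$ is equivariantly perfect, which gives (a). If $\check\Psi^H(T)=0$, then $\cM(H)$ lies outside $\supp(T)$, and hence outside $\supp(Y)$. This gives (b).
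\end{proof}

\subsection{Groups of rank two} In this subsection $E=C_p\times C_p$. The following complexes and maps go back to \cite{BG25}.

\begin{construction}\label{cons:uN}
For $N<E$ of order $p$, choose a generator $\sigma$ of $E/N$ and let
\[ u_N=\big(k(E/N)\xrightarrow{\ \sigma-1\ }k(E/N)\xrightarrow{\ \varepsilon\ }k\big), \]
in degrees $2,1,0$. Let $a_N\colon\one\to u_N$ be the inclusion of the term in degree $0$. Let $b_N\colon\one[2]\to u_N$ be given by the sum of the cosets in degree $2$.

The maps $b_N$ and $\Psi^N(b_N)$ are quasi-isomorphisms. The cone of $a_N$ is built from copies of $k(E/N)$. If $N'\ne N$ also has order $p$, then $\Psi^N(u_{N'})=k$, with $\Psi^N(a_{N'})=\id$ and $\Psi^N(b_{N'})=0$.
\end{construction}

\begin{lemma}\label{lem:T}
Let $M$ be a finite-dimensional $kE$-module that is free over every subgroup of order $p$. There is $T\in\cK(E)$ such that $\check\Psi^N(T)=0$ for all $N$ of order $p$, and $M$ lies in the thick subcategory of $\stmod(kE)$ generated by $T$.
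\end{lemma}
\begin{proof}
Fix $N$, choose another subgroup $N'$ of order $p$, and put $w=(u_N\otimes u_{N'})[-2]$. Consider the two sections
\[ \alpha=a_N\otimes b_{N'},\qquad\beta=b_N\otimes a_{N'}\colon\ \one\to w . \]
By Construction \ref{cons:uN}, $\check\Psi^N(\alpha)=0$ and $\check\Psi^N(\beta)$ is invertible.

The module $k(E/N)\otimes M$ is projective, so $\alpha\otimes\id_M$ is invertible in $\stmod(kE)$. Put $\theta=(\alpha\otimes\id_M)^{-1}(\beta\otimes\id_M)$. The stable endomorphism algebra of $M$ is finite-dimensional. So there is a relation $\sum_{i=0}^ec_i\theta^{e-i}=0$ with $c_i\in k$, $c_0=1$ and $e\geq1$. Define
\[ f_N=\sum_{i=0}^ec_i\,\alpha^{\otimes i}\otimes\beta^{\otimes(e-i)}\colon\ \one\to w^{\otimes e}. \]
Then $\check\Psi^N(f_N)=\check\Psi^N(\beta)^{\otimes e}$ is invertible, so $\check\Psi^N(\cone f_N)=0$.

Let $\gamma_1,\dots,\gamma_e\in\{\alpha,\beta\}$, with $\beta$ occurring $l$ times. Induction on $e$, using bifunctoriality of the tensor product, gives
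\[ \gamma_1\otimes\dots\otimes\gamma_e\otimes\id_M=(\alpha^{\otimes e}\otimes\id_M)\circ\theta^{\,l} \]
in $\stmod(kE)$. Hence $f_N\otimes\id_M=0$ there, and $M[1]$ is a direct summand of $\cone(f_N)\otimes M$.

Put $T=\bigotimes_N\cone(f_N)$. Each $\check\Psi^N$ kills $T$, and a shift of $M$ is a summand of $T\otimes M$ in $\stmod(kE)$. Finally, $T\otimes M$ lies in the thick subcategory generated by $T$, because $M$ is an iterated extension of trivial modules.
\end{proof}

\begin{lemma}\label{lem:M}
There is a $kE$-module that is free over every subgroup of order $p$ and whose dimension is divisible by $p$ but not by $p^2$.
\end{lemma}
\begin{proof}
Choose an extension $k'/k$ of finite degree prime to $p$ with an element $\lambda\in k'\setminus\Fp$. One can take $k'=k$ unless $k=\Fp$. Let generators $g_1,g_2$ of $E$ act on $M=k'[t]/(t^p)$ by $1+t$ and $1+\lambda t$. For $(a,b)\ne(0,0)$ in $\Fp^2$, the element $g_1^ag_2^b-1$ acts by $(a+b\lambda)t$ plus higher terms, and $a+b\lambda\ne0$. So $M$ is free over $\langle g_1^ag_2^b\rangle$. Its dimension over $k$ is $p[k':k]$.
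\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:idempotent}
The Verdier quotient $\cK(G)/\eqp(G)$ is idempotent complete if and only if $p^2\nmid|G|$.
\end{theorem}
\begin{proof}
Suppose first that $p^2\nmid|G|$. Every nontrivial $p$-subgroup then has Weyl group of order prime to $p$. So $\eqp(G)$ is the preimage under $\Upsilon$ of the perfect complexes. Since $\Upsilon$ is a Verdier quotient, $\cK(G)/\eqp(G)\simeq\stmod(kG)$, which is idempotent complete.

Now let $S$ be a Sylow $p$-subgroup with $|S|\ge p^2$. Assume for contradiction that the quotient is idempotent complete.

\emph{Case 1: $S$ contains a subgroup $E\cong C_p\times C_p$.} Take $M_E$ from Lemma \ref{lem:M} and the associated complex $T_E$ from Lemma \ref{lem:T}. Put $M=\Ind_E^GM_E$ and $T=\Ind_E^GT_E$. Then $M$ lies in the thick subcategory of $\stmod(kG)$ generated by $T$, so its support is contained in that of $T$.

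For a $p$-subgroup $H\ne1$ we have
\[ \Psi^H(T)=\bigoplus_{gE\in(G/E)^H}\Psi^H(gT_E), \]
and $W_G(H)$ permutes the summands. If $|H|=p$, every summand is acyclic. If $H$ is conjugate to $E$, then $W_G(H)$ acts freely on $(G/E)^H$, so $\Psi^H(T)$ is a complex of free modules. In all other cases the sum is empty. Thus $\check\Psi^H(T)$ is perfect for all $H\ne1$, and it is zero when $H\ne1$ is cyclic.

Let $Y$ be given by Proposition \ref{prop:realize}. Then $\chi(\Psi^{\langle s\rangle}Y)=0$ for all $s\in S\setminus\{1\}$. By Lemma \ref{lem:congruences}(b), $|S|$ divides $\chi(Y)$. By Lemma \ref{lem:congruences}(a), it also divides $\dim M=[G:E]\dim M_E$. But the $p$-part of $\dim M$ is $|S|/p$, a contradiction.

\emph{Case 2: $S$ contains no such subgroup.} Then $S$ has a unique subgroup $C$ of order $p$, and $X_1$ is a single point by Recollection \ref{rec:quillen}. Put $T=k(G/C)$ and $M=k$. The module $T$ is not projective, so its support contains $X_1$. For $H\ne1$, the module $\Psi^H(T)$ is free if $H$ is conjugate to $C$, and zero otherwise. In particular $\Psi^S(T)=0$.

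Proposition \ref{prop:realize} gives $Y$ with $\check\Psi^S(Y)=0$ and $Y\cong k$ in $\stmod(kG)$. By Lemma \ref{lem:congruences}(c) and (a), $\chi(Y)$ is congruent to both $0$ and $1$ modulo $p$, a contradiction.
\end{proof}

\begin{remark}
For cyclic and generalized quaternion groups, the objects that fail to lift in Case 2 reflect the product decompositions of $\stperm(G)$ found in \cite{BG26}. In Case 1 that paper shows $\stperm(G)$ to be indecomposable, so the failure does not come from idempotents of the unit.
\end{remark}

\section{Invertible objects}\label{sec:pic}

We construct invertible objects by regluing the unit around one point of $X$.

\begin{notation}
Let $G$ have $p$-rank at least $2$, and let $C\le G$ have order $p$. Put $Z=\supp(k(G/C))\subseteq\Spc(\cK(G))$. For $H\ne1$ the module $\Psi^H(k(G/C))$ is free or zero. Hence $Z\cap X$ consists of the single point $x\in X_1$ defined by $C$, and this point is closed in $X$. We put
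\[ \Lambda=\End_{X_1\setminus\{x\}} . \]
This is the endomorphism ring of $k$ in the quotient of $\stmod(kG)$ by the ideal generated by $k(G/C)$. It is a nonzero commutative $k$-algebra.
\end{notation}

\subsection{Gluing} The truncation argument in the next lemma is standard in the theory of weight structures \cite{Bon10}.

\begin{lemma}\label{lem:constants}
Every endomorphism of $\one$ in $\cK(G)/\cK(G)_Z$ is a scalar.
\end{lemma}
\begin{proof}
Let $\cA$ consist of the summands of the modules $k(G/C)\otimes Q$, with $Q$ a $p$-permutation module. Then $\cK(G)_Z=\Kb(\cA)$. An endomorphism of $\one$ in the quotient has the form $s^{-1}g$. Here $s\colon\one\to\cone(u)$ is the canonical map attached to some $u\colon B\to\one$ with $B\in\Kb(\cA)$, and $g\colon\one\to\cone(u)$ is arbitrary.

The map $u$ factors through the brutal truncation $B\to B_{\ge0}$, say as $u'\colon B_{\ge0}\to\one$. Composing with $\cone(u)\to\cone(u')$, we may replace $u$ by $u'$. The degree $0$ term of $\cone(u')$ is $k$, so now $g$ is a scalar multiple of $s$.
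\end{proof}

\begin{proposition}\label{prop:embedding}
The group $\Lambda^\times/k^\times$ embeds in $\Pic(\stperm(G))$.
\end{proposition}
\begin{proof}
Apply Recollection \ref{rec:tt}(c) to the cover $X=X_1\cup(X\setminus\{x\})$. This gives an exact sequence
\[ \End_{X_1}^\times\times\End_{X\setminus\{x\}}^\times\to\Lambda^\times\to\Pic(\stperm(G)). \]
The ring $\End_{X_1}=\widehat{\HH}{}^0(G;k)$ equals $k$. So it is enough to show that $\End_{X\setminus\{x\}}\to\Lambda$ takes values in $k$.

Let $Z'$ be the set of closed points of $\Spc(\cK(G))$ outside $Z$. Let $U$ and $U'$ be the complements of $Z$ and $Z'$. These opens cover $\Spc(\cK(G))$, and $U\cap U'=X\setminus\{x\}$. Since $\Hom_{\cK(G)}(\one,\one[1])=0$, Recollection \ref{rec:tt}(c) shows that
\[ \End_U\oplus\End_{U'}\to\End_{X\setminus\{x\}} \]
is surjective. The first summand consists of scalars, by Lemma \ref{lem:constants}. The map from the second summand to $\Lambda$ factors through $\End_{X_1}=k$, because $X_1\subseteq U'$.
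\end{proof}

\subsection{Nilpotent endomorphisms} Carlson \cite{Car23} showed that rings such as $\Lambda$ are local, with an infinitely generated nilpotent maximal ideal, when all maximal elementary abelian $p$-subgroups have rank at least $3$. We need a variant that allows maximal ones of rank $2$, and we prove it directly for $p$-groups.

\begin{lemma}\label{lem:infinite}
If $G$ is a $p$-group, then $\Lambda$ is infinite-dimensional over $k$.
\end{lemma}
\begin{proof}
Let $e\to k\to f$ be Rickard's idempotent triangle \cite{Ric97}, in the stable category of all $kG$-modules, for the ideal generated by $k(G/C)$. Then $\Lambda\cong\widehat{\HH}{}^0(G;f)$. Choose $f$ without projective summands. The norm element then acts as zero on $f$, so $\Lambda\cong f^G$ is the socle of $f$.

Suppose that this socle is finite-dimensional. Then $f$ embeds in a finite-dimensional injective module, so $e$ and $f$ both lie in $\stmod(kG)$. It follows that $\supp(e)\subseteq\{x\}$. Also $f\otimes k(G/C)=0$ stably, so $x\notin\supp(f)$. Hence $\supp(f)=X_1\setminus\{x\}$ is closed, and $x$ is an isolated point of $X_1$.

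This is impossible. A $p$-group of rank at least $2$ has no maximal elementary abelian subgroup of order $p$, so all components of $X_1$ have positive dimension.
\end{proof}

\begin{lemma}\label{lem:nil}
Suppose that every maximal elementary abelian $p$-subgroup of $G$ containing $C$ has rank at least $3$. Then $\Lambda$ has a nil ideal of finite codimension.
\end{lemma}
\begin{proof}
Give $X_1$ the reduced scheme structure of $\Proj\HH^\bullet(G;k)$. Cover $X_1\setminus\{x\}$ by finitely many basic opens $D(\zeta)$, with $\zeta$ of positive even degree. By Recollection \ref{rec:Db}, $\End_{D(\zeta)}$ is the degree $0$ part of $\HH^\bullet(G;k)[\zeta^{-1}]$. Restricting to these opens and reducing modulo nilpotents therefore gives a ring homomorphism
\[ \Lambda\to\Gamma(X_1\setminus\{x\},\mathcal O). \]
An element of the kernel has a power that vanishes on each $D(\zeta)$. By Recollection \ref{rec:tt}(d), it is nilpotent.

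By Recollection \ref{rec:quillen}, every component of $X_1$ through $x$ has dimension at least $2$. So on the normalization of any component, the preimage of $x$ is empty or has codimension at least $2$. Regular functions extend across such a set, and the normalizations are projective. Hence $\Gamma(X_1\setminus\{x\},\mathcal O)$ is finite-dimensional.
\end{proof}

\begin{theorem}\label{thm:picard}
Let $G$ be a $p$-group of rank at least $3$, or let $G=C_p\times C_p$ with $p$ odd. Then $\Pic(\stperm(G))$ has an infinite $p$-primary torsion subgroup.
\end{theorem}
\begin{proof}
It suffices to choose $C$ so that $\Lambda$ has an infinite nil ideal $J$. Indeed, $1+J$ is then an infinite $p$-primary torsion group that meets $k^\times$ trivially, and Proposition \ref{prop:embedding} applies.

Suppose that $G$ has rank at least $3$. Choose a maximal elementary abelian subgroup $E_0$ of rank at least $3$. Let $E_1$ be the largest central elementary abelian subgroup of $G$. It is nontrivial and lies in every maximal elementary abelian subgroup. If $E_0=E_1$, let $C\le E_0$ be any subgroup of order $p$. Otherwise choose $C\le E_0$ of order $p$ with $C\not\le E_1$.

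In the first case the hypothesis of Lemma \ref{lem:nil} is clear. In the second, a maximal elementary abelian subgroup of rank at most $2$ containing $C$ would equal $CE_1$. It would then be properly contained in $E_0$, which is absurd. So Lemmas \ref{lem:infinite} and \ref{lem:nil} provide $J$.

Finally, let $G=C_p\times C_p$ with $p$ odd. Write $\HH^\bullet(G;k)=k[z,z']\otimes\bigwedge(y,y')$, with $z,z'$ in degree $2$, $y,y'$ in degree $1$, and $z$ restricting to zero on $C$. Then $X_1\setminus\{x\}=D(z)$, so
\[ \Lambda=k[z'/z]\ \oplus\ (yy'/z)\,k[z'/z]. \]
Take $J$ to be the second summand.
\end{proof}

\end{document}
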